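\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rea}{\operatorname{Re}}

\title{Uniform Optimality of Alternation in Covariate-Adaptive Experiments with Imperfect Compliance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how treatment should be assigned in an experiment with an i.i.d.\ sample, equal allocation, and imperfect compliance. The researcher observes strata and a baseline index, and wants to estimate the local average treatment effect (LATE). We consider every mechanism that uses the strata and the ranks of the index, combined with every linear unbiased weighting of the data. This class contains stratified block randomization, biased coins, minimization, and matched pairs formed by sorting.

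We show that one member of the class is best for all outcome distributions at once: sort the units and assign them alternately to treatment and control. With bounded outcomes and a fixed number of strata, no competitor improves on its variance by more than $O(\log n/n^2)$, for any distribution and any even sample size $n$. No smoothness or monotonicity of the outcome regression is assumed. Conversely, every mechanism that breaks the alternation at a nonvanishing fraction of units, as matched pairs does, loses at order $1/n$ for some distribution. The optimality extends, in a minimax sense, to all mechanisms that use the values of the index. The proofs rest on a finite-sample information inequality for signed sums of functions of order statistics.

We also compute the exact variance under alternation and show that it never exceeds that of complete randomization. We prove a uniform central limit theorem and give tests for the LATE that remain valid under arbitrarily weak compliance.
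\end{abstract}

\noindent KEYWORDS: Covariate-adaptive randomization, alternation, systematic assignment, matched pairs, optimal design, imperfect compliance.

\noindent JEL classification codes: C12, C14, C90

\section{Introduction}

This paper concerns the choice of the assignment mechanism in an experiment with baseline covariates and imperfect compliance. \cite{BG} study the local average treatment effect (LATE) of \cite{IA} under covariate-adaptive randomization (CAR) with finitely many strata. They obtain two design principles: balance within strata should be as tight as possible, and finer strata are never worse. Their framework does not say where this refinement ends. The usual answer is matched pairs. Pairs attain the efficiency bound \citep{BGST}, and they are optimal among stratified designs when the units can be sorted by their expected outcomes \citep{Bai}.

We show that the refinement has a further step, and that this step is essentially the last. Sort the units by stratum and by a baseline index, and assign treatment and control in turn down the list. We call this mechanism \emph{alternation} (ALT). It balances every interval of the list to within one unit, so it is stratified for all interval partitions simultaneously. Apart from one coin that labels the two arms, it involves no randomization.

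Alternation is an old method with a poor reputation. Systematic arrangements were the subject of a dispute between \cite{Student} and Fisher \citep{BF}. The standard objection is that a periodic pattern in the outcomes may line up with the assignment. In the accidental bias criterion of \cite{Efron}, alternation is the worst possible mechanism. One would also not expect any mechanism to be best for all outcomes, since a mechanism that helps against one pattern should be exposed to another. These arguments hold the list of units fixed. We find that their conclusions are reversed when the units are an i.i.d.\ sample, as they are in \cite{BG} and in the related literature.

Section \ref{sec:alt} derives the exact variance under ALT. For every distribution, periodic or not, it is at most the variance under complete randomization. Up to a boundary term, the excess over the efficiency bound equals that of matched pairs in a sample twice as large.

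Section \ref{sec:opt} contains our main result. Consider any mechanism that depends on the strata and on the ranks of the index and treats each unit with probability one half, together with any linear unbiased weighting of the observations. Theorem \ref{thm:main} shows that its variance is at least that of ALT, up to an explicit remainder, \emph{for every distribution of the data}. With a fixed number of strata, the remainder is worth $O(\log n)$ observations. Theorem \ref{thm:repeat} shows that the optimum is essentially unique, because each pair of adjacent units in the same arm has a cost. Thus matched pairs, permuted blocks, and biased coins are asymptotically inadmissible. Theorem \ref{thm:all} covers mechanisms that use the values of the index in any way. None of them beats ALT uniformly over increasing transformations of the index. Section \ref{sec:inf} develops inference on the LATE under ALT.

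The closest earlier results come from two literatures. In survey sampling, \cite{Cochran} and \cite{Hajek} prove that systematic sampling is superior, and in fact optimal, when outcomes at fixed positions have a convex correlogram. Cochran points out that no general comparison holds without such a condition. \cite{Iachan} gives limit theory for stationary populations. We impose no condition on the shape of the outcome regression, and rely on the randomness of the positions. In econometrics, \cite{BRS}, \cite{BLST}, and \cite{Armstrong} identify the efficiency bound and designs that attain it for a fixed distribution. That criterion does not distinguish among finely stratified designs. \cite{Cyt} studies the finite-sample excess over the bound, which is also our criterion, and finds its minimax \emph{rates} over smoothness classes. \cite{Kasy} and \cite{Kallus} optimize against a given prior or function class. Our comparison holds distribution by distribution, with leading constant one, and the optimal mechanism needs no prior or tuning parameter.

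Several ideas have precedents. \cite{Aickin} argues that random covariates can stand in for random assignment. That random sampling times remove aliasing is due to \cite{SS}. Bounding the variance of a function of a random variable by a Cram\'er--Rao argument goes back at least to \cite{Cac}. The use of Ramsey's theorem to reduce general rules to order-based ones follows \cite{Yao}. To our knowledge, the information inequality in Lemma \ref{lem:score} and the optimality theorems are new.

Section \ref{sec:setup} sets up the problem, and Sections \ref{sec:alt}--\ref{sec:inf} present the results above. Section \ref{sec:num} evaluates the gains in two examples. Section \ref{sec:concl} concludes and discusses the limits of the analysis. The appendix contains the proofs.

\section{Setup and notation}\label{sec:setup}

The experiment has an even number $n\ge4$ of participants. Participant $i$ has potential outcomes $Y_i(1),Y_i(0)$, potential treatment decisions $D_i(1),D_i(0)\in\{0,1\}$, a stratum $S_i\in\{1,\dots,J\}$, and a real-valued index $X_i$. Let $W_i$ collect these variables. Given the assignment $A_i\in\{0,1\}$, we observe $D_i=D_i(A_i)$ and $Y_i=Y_i(D_i)$. We write $z_i\equiv2A_i-1$, and a superscript $(n)$ denotes the vector for all participants.

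\begin{assumption}\label{ass:1}
$W^{(n)}$ is an i.i.d.\ sample from a distribution $P$ such that
(a) $E[Y(d)^2]<\infty$ for $d\in\{0,1\}$,
(b) $p(s)\equiv P(S=s)>0$ for all $s$, and
(c) $D(1)\ge D(0)$ and $P(C)>0$, where $C\equiv\{D(1)>D(0)\}$.
\end{assumption}

The parameter of interest is the LATE, $\beta\equiv E[Y(1)-Y(0)|C]$. The index may be a baseline outcome, a prognostic score, or an enrollment time. It may also be a one-to-one measurable encoding of a covariate vector, since we impose no smoothness.

We list the participants in the lexicographic order of $(S_i,X_i,\eta_i)$, where the $\eta_i$ are independent uniform variables that break ties. Let $R_i$ be the rank of participant $i$, and let the subscript $(i)$ refer to the participant of rank $i$. The population counterpart of the rank is
\[
U_i\equiv P(S<s)+P(S=s,X<x)+\eta_iP(S=s,X=x)\quad\text{evaluated at }(s,x)=(S_i,X_i).
\]
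The $U_i$ are i.i.d.\ uniform on $[0,1]$ and are ordered like the list. Almost surely $U_i$ determines $(S_i,X_i)$, and stratum $s$ corresponds to an interval $(l_s,r_s)$ of length $p(s)$. The researcher does not need to know $U_i$.

A \emph{strategy} consists of assignments $A^{(n)}$ and weights $c^{(n)}$. The weights serve as the instrument, so that $\hat\beta\equiv\sum_ic_iY_i/\sum_ic_iD_i$.

\begin{assumption}\label{ass:2}
With $\mathcal G\equiv\sigma(S^{(n)},R^{(n)})$, the strategy satisfies
\begin{enumerate}
\item[(a)] $(W^{(n)},\eta^{(n)})\perp(A^{(n)},c^{(n)})\mid\mathcal G$,
\item[(b)] $P(A_i=1|\mathcal G)=1/2$ for all $i$,
\item[(c)] $E[c_i^2]<\infty$, $E[c_iA_i|\mathcal G]=1/2$, and $E[c_i(1-A_i)|\mathcal G]=-1/2$ for all $i$.
\end{enumerate}
\end{assumption}

Part (a) relaxes the CAR condition of \cite{BG} by letting the mechanism see the ranks. Part (c) makes $\frac2n\sum_ic_iY_i$ and $\frac2n\sum_ic_iD_i$ unbiased for the reduced form and the first stage. The default weights are $c_i=z_i$, which give the two-sample IV estimator when the arms have equal size. Part (c) also allows adjustment for the outcomes of neighbors on the list. It allows the weights of the fully saturated regression when assignments are exchangeable within strata and no cell is empty.

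\begin{example}[CAR]
Simple random sampling (SRS), stratified block randomization, and the minimization method of \cite{PS} satisfy parts (a) and (b) when they treat the two arms symmetrically. So do permuted blocks and the biased coin of \cite{Efron} when they are run down the list.
\end{example}

\begin{example}[Matched pairs (MP)]
The participants of ranks $2j-1$ and $2j$ form a pair. One member of each pair is treated, chosen by independent fair coins, and $c_i=z_i$.
\end{example}

\begin{example}[Alternation (ALT)]
One fair sign $\zeta$ is drawn, and $c_{(i)}=z_{(i)}=(-1)^{i-1}\zeta$.
\end{example}

We now define the criterion. By the definition of $\beta$, the variable $Y(D(a))-\beta D(a)$ has the same mean for $a=0$ and $a=1$. Let $e(a)$ be this variable minus its mean, and set
\[
H\equiv e(1)-e(0),\qquad G\equiv e(1)+e(0),\qquad h(u)\equiv E[H|U=u],\qquad g(u)\equiv E[G|U=u].
\]
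For a given strategy, define
\begin{equation}\label{eq:psi}
\psi_n\equiv\frac2{\sqrt n}\sum_{i=1}^nc_ie_i(A_i)=\frac1{\sqrt n}\sum_{i=1}^nc_i(G_i+z_iH_i),\qquad\sigma_n^2\equiv E[\psi_n^2].
\end{equation}
When the weights sum to zero, as under ALT and MP, we have the identity
\begin{equation}\label{eq:iv}
\sqrt n(\hat\beta-\beta)=\psi_n\big/\big(\tfrac2n\textstyle\sum_ic_iD_i\big),
\end{equation}
and the denominator has mean $P(C)$.\footnote{Under SRS with $c_i=z_i$, the weights do not sum to zero. In that case $\psi_n/P(C)$ is the leading term of the IV estimator with a constant.} Hence $\sigma_n^2/P(C)^2$ is the finite-sample counterpart of the asymptotic variances in \cite{BG}. Under perfect compliance and with zero-sum weights, $\sigma_n^2$ is exactly $n$ times the mean squared error of $\frac2n\sum_ic_iY_i$ for the average treatment effect. The benchmark is
\[
V^*\equiv E[H^2]+E[\Var(G|U)]=E[h(U)^2]+2E[\Var(e(1)|S,X)]+2E[\Var(e(0)|S,X)].
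\]
The ratio $V^*/P(C)^2$ is the efficiency bound for the LATE at equal allocation \citep{Frolich}. We write $\|\cdot\|$ for the norm of $L^2[0,1]$ and $b\equiv\operatorname{ess\,sup}|g|$.

\section{The variance under alternation}\label{sec:alt}

Let $\sigma^2_\alt$ and $\sigma^2_{\rm mp}$ denote $\sigma_n^2$ under ALT and MP. Under SRS or complete randomization with $c_i=z_i$, we have $\sigma_n^2=V^*+\|g\|^2$.

\begin{theorem}[ALT variance]\label{thm:var}
Under Assumption \ref{ass:1},
\[
\sigma^2_\alt=V^*+\|g\|^2-(n-1)\int_0^1\!\!\int_0^1(1-2|u-v|)^{n-2}g(u)g(v)\,du\,dv .
\]
Moreover, $V^*\le\sigma^2_\alt\le V^*+\|g\|^2$ for every $n$, and $\sigma_\alt^2\to V^*$ as $n\to\infty$ with $P$ fixed.
\end{theorem}

Thus no regression function makes ALT worse than complete randomization, not even one with a period of two list positions. The reason is that the number of participants between two given values of the index is random. Its parity is forgotten too quickly for a cycle to stay in step with the assignment.

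To compare mechanisms, extend $\varphi\in L^2[0,1]$ by zero to $\mathbb R$. Let $\hat\varphi(\omega)\equiv\int e^{\mathrm i\omega u}\varphi(u)du$ and $d\mu_\varphi(\omega)\equiv|\hat\varphi(\omega)|^2d\omega/(2\pi)$, a measure of total mass $\|\varphi\|^2$. For $m>0$, define
\begin{equation}\label{eq:Q}
Q_m(\varphi)\equiv\int\frac{\omega^2}{\omega^2+4m^2}\,d\mu_\varphi(\omega).
\end{equation}

\begin{theorem}[ALT and MP]\label{thm:mp}
Under Assumption \ref{ass:1} and $b<\infty$,
\[
|\sigma^2_\alt-V^*-Q_n(g)|\le 9b^2/n\qquad\text{and}\qquad|\sigma^2_{\rm mp}-V^*-Q_{n/2}(g)|\le9b^2/n .
\]
\end{theorem}

Up to the remainder, ALT with $n$ participants has the excess variance of MP with $2n$. The ratio $Q_{n/2}(g)/Q_n(g)$ always lies between one and four.

\section{Choosing the assignment mechanism}\label{sec:opt}

\subsection{Mechanisms that use strata and ranks}

The next result shows that the quantity $V^*+Q_n(g)$, which ALT attains, is a lower bound for every strategy.

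\begin{theorem}[Uniform optimality of ALT]\label{thm:main}
Suppose that Assumption \ref{ass:1} holds and $b<\infty$. Then every strategy that satisfies Assumption \ref{ass:2} has
\[
\sigma_n^2\ \ge\ V^*+Q_n(g)-\frac{b^2J}{n}\Big[24+2\log\Big(1+\frac nJ\Big)\Big],
\]
and therefore
\begin{equation}\label{eq:main}
\sigma^2_\alt\ \le\ \sigma_n^2+\frac{b^2J}{n}\Big[33+2\log\Big(1+\frac nJ\Big)\Big].
\end{equation}
\end{theorem}

We make four comments on this theorem. First, it holds for each $P$ and each $n$. The competing strategy may therefore be chosen with full knowledge of $P$, and ALT still matches it. The remainder vanishes uniformly over distributions with bounded $b$ whenever $J=o(n)$. This contrasts with fixed populations, where a uniformly best linear unbiased estimator generally does not exist \citep{Godambe}.

Second, the statement is stronger than efficiency at a fixed $P$. Many mechanisms have $\sigma_n^2\to V^*$ for fixed $P$, but none does so uniformly: by the theorem, the gap is bounded away from zero when $g$ varies on the scale of a few list positions. In that case the differences among mechanisms are of first order. For a fixed $P$ and $J$ with $nQ_n(g)/\log n\to\infty$, the differences are of smaller order, and ALT approaches the bound at the best possible rate and with the best possible constant.

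Third, a remainder of order $b^2/n$ cannot be avoided. For $g(u)=b(2u-1)$, the alternating sum of the $g(U_{(i)})$ has mean $-bn/(n+1)$, so that $\sigma^2_\alt-V^*\ge b^2n/(n+1)^2$. On the other hand, $\sigma^2_{\rm mp}-V^*=4b^2/((n+1)(n+2))$. Here $g$ is monotone, which is the case treated by \cite{Bai}, and MP is better by the equivalent of a bounded number of observations. We do not know whether the logarithm in \eqref{eq:main} is needed.

Fourth, the idea of the proof is simple. Fix the sequence of assignments along the list. Perturb the law of the order statistics so that treated units move slightly in one direction and controls in the other. The resulting change in the mean of $\sum_iz_{(i)}g(U_{(i)})$ does not depend on the sequence. The Fisher information of the perturbation does depend on it, and increases with each switch between arms. The Cram\'er--Rao bound is therefore smallest when the arms switch at every step, and ALT attains that smallest bound up to the remainder.

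\subsection{The cost of departing from alternation}

Take $J=1$, and let $\rho_n\equiv n^{-1}\sum_{i=2}^nP(A_{(i)}=A_{(i-1)})$ be the frequency of repeated assignments. Under Assumption \ref{ass:2}, it does not depend on $P$.

\begin{theorem}[Necessity of alternation]\label{thm:repeat}
Let $J=1$, and let $P$ satisfy Assumption \ref{ass:1} with $g(u)=b\cos(2\pi nu)$. There is an absolute constant $K_0$ such that every strategy that satisfies Assumption \ref{ass:2} has
\[
\sigma_n^2\ \ge\ \sigma^2_\alt+b^2\Big(\frac{\rho_n}{60}-\frac{K_0\log n}{n}\Big).
\]
\end{theorem}

Such a $P$ exists: take perfect compliance, $X$ uniform, and $Y(1)=Y(0)=g(X)/2$ plus independent noise. By Theorems \ref{thm:main} and \ref{thm:repeat}, a sequence of strategies with $\liminf\rho_n>0$ is asymptotically inadmissible. It is never better than ALT by more than $o(1)$, and it is sometimes worse by a constant. This applies to SRS ($\rho_n\to1/2$) and to MP ($\rho_n\to1/4$). More generally, $\rho_n\to0$ forces the sequence of assignments along the list to have entropy $o(n)$. Uniform optimality is thus incompatible with any fixed positive amount of randomization per participant.

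\subsection{Mechanisms that use the values of the index}

Rerandomization and designs based on kernels or distances use the values of $X$, and they can improve on ALT when $g$ is suitably related to the scale on which $X$ is measured. The next result shows that knowledge of the scale is the only possible source of such an improvement. Let $J=1$, and normalize $X$ to be uniform under $P$. For a strictly increasing function $\phi$, let $P^\phi$ be the distribution obtained by replacing $X$ with $\phi(X)$. The quantities $\beta$, $V^*$, $g$, and $\sigma_\alt^2$ do not depend on $\phi$.

\begin{theorem}[Optimality among all mechanisms]\label{thm:all}
Let $P$ be as above, satisfy Assumption \ref{ass:1}, and have $b<\infty$. Consider any mechanism that draws $A^{(n)}$ from a Markov kernel given $X^{(n)}$, with $P(A_i=1|X^{(n)})=1/2$ for all $i$, and set $c_i=z_i$. Then
\[
\sup_\phi\sigma_n^2(P^\phi)\ \ge\ \sigma^2_\alt(P)-\frac{b^2}{n}\big[33+2\log(1+n)\big].
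\]
\end{theorem}

Consequently, ALT is minimax among all such mechanisms, up to the remainder, over \emph{every} family of distributions with a continuous index and bounded $b$ that is closed under increasing transformations of the index. Examples are the families in which the regression has a given total variation, a given number of jumps or modes, or a given smoothness as a function of the quantile of $X$.

\section{Inference under alternation}\label{sec:inf}

Throughout this section the strategy is ALT. Fix $M<\infty$ and $v_0>0$. Let $\mathcal P$ be the set of distributions that satisfy Assumption \ref{ass:1}, $|Y(d)|\le M$ for $d\in\{0,1\}$, and $V^*\ge v_0$. The number of strata, the strength of compliance, and the shape of the regression functions are unrestricted. Convergence along every sequence $P_n\in\mathcal P$ is the same as uniform convergence.

\begin{theorem}[ALT asymptotic distribution]\label{thm:clt}
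\begin{enumerate}
\item[(a)] Along every sequence $P_n\in\mathcal P$, $\psi_n/\sigma_\alt\overset d\to N(0,1)$. If also $nP_n(C)^2\to\infty$, then
\[
\sqrt n\,P_n(C)(\hat\beta-\beta)/\sigma_\alt\overset d\to N(0,1).
\]
\item[(b)] For every fixed $P$ that satisfies Assumption \ref{ass:1}, $\sqrt n(\hat\beta-\beta)\overset d\to N(0,V^*/P(C)^2)$.
\end{enumerate}
\end{theorem}

We estimate the variance from autocovariances along the list. For a hypothesized value $\beta_0$, let
\[
y_i\equiv2z_{(i)}\big(Y_{(i)}-\beta_0D_{(i)}-\bar Y+\beta_0\bar D\big),\qquad\hat\gamma_l\equiv\frac1n\sum_{i=1}^{n-l}y_iy_{i+l},
\]
where bars denote sample means. For a real polynomial $\kappa(x)=\sum_{l\ge1}\kappa_lx^l$, set $\hat\sigma^2(\kappa)\equiv\hat\gamma_0+\sum_{l\ge1}\kappa_l\hat\gamma_l$.

\begin{theorem}[Estimator of the ALT variance]\label{thm:se}
Let $P_n\in\mathcal P$ and $\beta_0=\beta(P_n)$.
\begin{enumerate}
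\item[(a)] For $\kappa^\circ(x)=(x-x^2)/2$, we have $\hat\sigma^2(\kappa^\circ)\ge\sigma^2_\alt-o_p(1)$. If $P_n=P$ is fixed, then $\hat\sigma^2(\kappa^\circ)\overset p\to V^*$.
\item[(b)] There are polynomials $\kappa^n$, which do not depend on the sequence $P_n$, such that $\hat\sigma^2(\kappa^n)-\sigma^2_\alt\overset p\to0$.
\end{enumerate}
\end{theorem}

The estimator in part (a) is always nonnegative, and is similar in spirit to the pairs-of-pairs estimator of \cite{BRS}. Part (b) shows that the whole variance reduction in Theorem \ref{thm:main} can be reflected in the standard error. Its proof gives no rate, so part (a) is the practical choice.

Combining the last two theorems gives a test of $H_0:\beta=\beta_0$ in the style of \cite{AR}.

\begin{theorem}[ALT test]\label{thm:test}
Let $\alpha\in(0,1)$, and reject $H_0$ when
\[
\frac4n\Big(\sum_{i=1}^nz_i(Y_i-\beta_0D_i)\Big)^2>\hat\sigma^2(\kappa)\,\chi^2_{1,1-\alpha}.
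\]
Along every sequence $P_n\in\mathcal P$ that satisfies $H_0$, the rejection probability converges to $\alpha$ if $\kappa=\kappa^n$. If $\kappa=\kappa^\circ$, its limit superior is at most $\alpha$, and it converges to $\alpha$ when $P_n$ is fixed.
\end{theorem}

\section{Numerical illustration}\label{sec:num}

Table \ref{tab} reports the limit of $(\sigma_n^2-V^*)/\|g\|^2$, the share of the covariate-related variance that a mechanism fails to remove. This share equals one under SRS. The entries are evaluations of the formulas in Theorem \ref{thm:mp}, and no simulation is involved.

In Design 1, the list consists of unrecorded groups, such as villages or enrollment days. Each group occupies an interval of $U$ of length $\lambda/n$ and has its own effect $\pm b$. Averaging over independent signs gives the share $(1-e^{-2\lambda})/(2\lambda)$ under ALT and $(1-e^{-\lambda})/\lambda$ under MP. In Design 2, $g$ is a cosine whose period contains $\lambda$ participants on average. The shares are $\pi^2/(\pi^2+\lambda^2)$ under ALT and $4\pi^2/(4\pi^2+\lambda^2)$ under MP. The case $\lambda=2$ is the traditional counterexample to alternation.

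\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|cccc}
\hline\hline
&\multicolumn{4}{c|}{Design 1 (groups)}&\multicolumn{4}{c}{Design 2 (cycle)}\\
$\lambda$&1&2&4&8&2&4&8&16\\\hline
MP&0.632&0.432&0.245&0.125&0.908&0.712&0.382&0.134\\
ALT&0.432&0.245&0.125&0.062&0.712&0.382&0.134&0.037\\\hline\hline
\end{tabular}
\caption{\small Limiting excess variance relative to SRS. By Theorem \ref{thm:main}, no strategy that satisfies Assumption \ref{ass:2} with $J=o(n)$ improves on the ALT row.}\label{tab}
\end{table}

\section{Conclusions}\label{sec:concl}

With i.i.d.\ sampling and equal allocation, the choice among mechanisms that use strata and ranks has an answer that does not depend on the distribution of the outcomes. Sorting and alternating minimizes the variance up to a logarithmic number of observations, and any mechanism that does so must alternate at almost every step. Mechanisms that use the values of the index can do better only by exploiting its scale. The resulting IV estimator of the LATE is efficient, and it supports uniformly valid tests.

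The results have definite limits. The variance is averaged over the sampling of participants, and ALT offers no protection conditional on a fixed list. With only two possible assignments, it does not support useful randomization tests. The model also rules out participants who choose their position after learning the assignments of others. If the index is the enrollment time, the sequence must therefore be concealed to avoid the selection bias studied by \cite{BH}. Finally, optimality is relative to a given ordering, to equal allocation, and to linear unbiased weights. We do not address the choice of the index or unequal allocation.

\appendix
\renewcommand{\theequation}{A-\arabic{equation}}
\section{Appendix}

\subsection{Additional notation}

Integrals without limits are over $[0,1]$, except for those against $\mu_\varphi$. Let $k_m(t)\equiv me^{-2m|t|}$. This is a probability density on $\mathbb R$ with Fourier transform $4m^2/(4m^2+\omega^2)$. By Plancherel's theorem,
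\begin{equation}\label{eq:Qk}
Q_m(\varphi)=\|\varphi\|^2-\iint k_m(u-v)\varphi(u)\varphi(v)\,du\,dv .
\end{equation}
For the order statistics of $m$ independent uniform variables, define
\[
T_m(\varphi)\equiv\sum_{i=1}^m(-1)^{i-1}\varphi(U_{(i)}),\qquad\mathcal I_m(\varphi)\equiv E[T_m(\varphi)^2].
\]
We write $\varepsilon_i\equiv G_i-g(U_i)$.

\subsection{Auxiliary results}

\begin{lemma}[Alternating sums]\label{lem:alt}
For $m\ge2$ and $\varphi\in L^2[0,1]$,
\begin{equation}\label{eq:exact}
\mathcal I_m(\varphi)=m\|\varphi\|^2-m(m-1)\iint(1-2|u-v|)^{m-2}\varphi(u)\varphi(v)\,du\,dv\ \le\ m\|\varphi\|^2 .
\end{equation}
If $|\varphi|\le B$, then $|E[T_m(\varphi)]|\le B$. If also $m\ge4$, then $|\mathcal I_m(\varphi)-mQ_m(\varphi)|\le9B^2$.
\end{lemma}

\begin{proof}
The sign attached to $U_i$ is
\begin{equation}\label{eq:sign}
(-1)^{R_i-1}=\prod_{j\ne i}\sgn(U_j-U_i).
\end{equation}
Condition on $(U_1,U_2)=(u,v)$. In the product of the signs of units 1 and 2, these two units contribute $-1$. Each other unit contributes an independent factor with mean $E[\sgn(U-u)\sgn(U-v)]=1-2|u-v|$. This gives the equality in \eqref{eq:exact}. The double integral equals $E[(\int\varphi(u)\prod_{j=3}^m\sgn(U_j-u)\,du)^2]\ge0$, which gives the inequality. By \eqref{eq:sign}, $E[T_m(\varphi)]=m\int(1-2u)^{m-1}\varphi(u)du$, and $m\int|1-2u|^{m-1}du=1$.

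For the last claim, the region $|u-v|>1/2$ contributes at most
\[
2B^2m(m-1)\int_{1/2}^1(1-t)(2t-1)^{m-2}dt=B^2/2
\]
to \eqref{eq:exact}. The functions $(m-1)(1-2|t|)_+^{m-2}$ and $k_m(t)$ are probability densities on $\mathbb R$. Both lie below $me^{-2(m-2)|t|}$, which integrates to $m/(m-2)$. Their $L^1$ distance is therefore at most $4/(m-2)$. By \eqref{eq:Qk}, the total error is at most $B^2(1/2+4m/(m-2))\le9B^2$.
\end{proof}

Conditioning on $U^{(n)}$ and using \eqref{eq:exact} shows that, under ALT, any square integrable $F_i=F(W_i)$ satisfies
\begin{equation}\label{eq:noharm}
E\Big[\Big(\sum_iz_iF_i\Big)^2\Big]=nE[\Var(F|U)]+\mathcal I_n\big(E[F|U=\cdot]\big)\le nE[F^2].
\end{equation}

The next lemma is the key step. It constructs the score of the perturbation described after Theorem \ref{thm:main}.

\begin{lemma}[Information inequality]\label{lem:score}
Let $U_{(1)}<\dots<U_{(m)}$ be the order statistics of $m\ge1$ independent uniform variables, and let $q_i$ be the density of $U_{(i)}$. Fix $z\in\{-1,1\}^m$ and a Lipschitz function $f$ on $[0,1]$ with $f(0)=f(1)=0$. There is a function $\Lambda$ of the order statistics such that $E[\Lambda]=0$ and
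\begin{align}
E[\Lambda\,\varphi(U_{(i)})]&=z_i\int\varphi\,(fq_i)'\qquad\text{for all $i$ and all }\varphi\in L^2[0,1],\label{eq:cov}\\
E[\Lambda^2]&=m\int f'^2+\sum_{i=2}^m1[z_i\ne z_{i-1}]\,w_i(f),\label{eq:info}
\end{align}
where
\[
w_i(f)\equiv\int f(t)^2\,\frac{(i-1)q_i(t)}{t}\Big(\frac{2i}{t}+\frac{2(m-i+2)}{1-t}\Big)dt\ \ge0 .
\]
Moreover,
\begin{equation}\label{eq:sumw}
\sum_{i=2}^mw_i(f)=4m(m-1)\int\Big(m-2+\frac1t+\frac1{1-t}\Big)f(t)^2dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $N(t)$ count the points in $[0,t]$. While $N(t-)=i-1$, this counting process has intensity $\lambda_i(t)\equiv(m-i+1)/(1-t)$, and $q_i(t)=\lambda_i(t)P(N(t)=i-1)$. Since $q_i(t)=m\binom{m-1}{i-1}t^{i-1}(1-t)^{m-i}$, we have $\sum_iq_i=m$ and, with $q_0\equiv0$,
\begin{equation}\label{eq:q}
\lambda_iq_{i-1}=\frac{i-1}{t}q_i,\qquad\frac{q_i'}{q_i}=\frac{i-1}t-\frac{m-i}{1-t}.
\end{equation}
Set $z_0\equiv z_1$, $r_{m+1}\equiv0$, and
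\[
r_i(t)\equiv z_i\Big(f'(t)+\frac{f(t)}{1-t}\Big)+(z_i-z_{i-1})\frac{i-1}{t}f(t),\qquad i=1,\dots,m .
\]
These functions are bounded, because $f$ is Lipschitz and vanishes at both ends. Hence
\[
\Lambda_t\equiv\int_0^tr_{N(s-)+1}(s)\,\big(dN(s)-\lambda_{N(s-)+1}(s)\,ds\big)
\]
is a square integrable martingale. Its terminal value $\Lambda\equiv\Lambda_1$ has mean zero and $E[\Lambda^2]=\sum_i\int r_i^2q_i$.

\underline{Step 1: Proof of \eqref{eq:cov}.} Let $a_i(t)\equiv E[\Lambda_t1[N(t)\ge i]]$, so that $a_0=0$. By the martingale property, $a_i(t)=E[\Lambda1[U_{(i)}\le t]]$. The indicator $1[N(t)\ge i]$ jumps when $N$ jumps from $i-1$, and at that time $\Lambda_t$ jumps by $r_i(t)$. The product rule gives, for almost every $t<1$,
\[
a_i'=\lambda_i(a_{i-1}-a_i)+r_iq_i,\qquad a_i(0)=0 .
\]
This triangular linear system has a unique solution on $[0,1)$. If we substitute $a_i=z_ifq_i$ and use \eqref{eq:q}, the right-hand side becomes
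\[
z_iq_i\Big(f'+\frac{i-1}{t}f-\frac{m-i}{1-t}f\Big)=z_i(fq_i)' .
\]
Hence $a_i=z_ifq_i$, which is \eqref{eq:cov}.

\underline{Step 2: Proof of \eqref{eq:info} and \eqref{eq:sumw}.} Write $F\equiv f'+f/(1-t)$. Then
\[
r_i^2=F^2+1[z_i\ne z_{i-1}]\,\frac{i-1}{t}\Big(2(f^2)'+\frac{4f^2}{1-t}+\frac{4(i-1)f^2}{t}\Big).
\]
Since $F^2=f'^2+(f^2/(1-t))'$, we get $\sum_i\int F^2q_i=m\int f'^2$. For $i\ge2$,
\begin{equation}\label{eq:beta}
\frac{(i-1)q_i(t)}{t}=m(m-1)\binom{m-2}{i-2}t^{i-2}(1-t)^{m-i}.
\end{equation}
Integration by parts against this weight replaces $2(f^2)'$ by $-2f^2[(i-2)/t-(m-i)/(1-t)]$. Collecting terms gives $w_i(f)$, and hence \eqref{eq:info}. Finally, \eqref{eq:beta} is $m(m-1)$ times the probability that a Binomial$(m-2,t)$ variable equals $i-2$. Under this law, $i$ has mean $(m-2)t+2$ and $m-i+2$ has mean $(m-2)(1-t)+2$. This gives \eqref{eq:sumw}.
\end{proof}

\begin{lemma}[Lower bound for all strategies]\label{lem:master}
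Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold. Let $f$ be Lipschitz on $[0,1]$ and vanish at every $l_s$ and $r_s$. Then $\sigma_n^2\ge V^*+\mathcal B(f)$, where
\[
\mathcal B(f)\equiv2\int gf'-\int f'^2-4n^2\int f^2-4n\sum_{s=1}^J\int_{l_s}^{r_s}\Big(\frac1{u-l_s}+\frac1{r_s-u}\Big)f(u)^2du .
\]
If $J=1$, the right-hand side can be increased by $n^{-1}\sum_{i=2}^nP(A_{(i)}=A_{(i-1)})\,w_i(f)$, with $w_i$ computed for $m=n$.
\end{lemma}

\begin{proof}
Let $n(s)$ be the number of participants in stratum $s$, and let $\mathcal D$ be generated by $\mathcal G$ and the strategy. By exchangeability, $R^{(n)}$ is independent of the sorted data. Also, $S^{(n)}$ is a function of $R^{(n)}$ and the counts $n(s)$. Together with Assumption \ref{ass:2}(a), this has two consequences. Given $\mathcal D$, the sorted values of $U$ in stratum $s$ are the order statistics of $n(s)$ uniform variables on $(l_s,r_s)$, independently across strata. Given $\mathcal D$ and $U^{(n)}$, the pairs $(H_i,G_i)$ are independent and have their usual conditional laws given $U_i$.

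By Assumption \ref{ass:2}, conditional on $\mathcal G$ or on $(W^{(n)},\eta^{(n)})$,
\begin{equation}\label{eq:mom}
z_i\text{ and }c_i\text{ have mean }0,\qquad c_iz_i\text{ has mean }1 .
\end{equation}
Let $L\equiv\sqrt n\psi_n-\sum_iH_i=\sum_i[c_iG_i+(c_iz_i-1)H_i]$. By \eqref{eq:mom}, $L$ has mean zero given the data. Since $E[H]=0$, it follows that $n\sigma_n^2=nE[H^2]+E[L^2]$.

Rescale stratum $s$ to the unit interval by setting
\[
g_s(t)\equiv g(l_s+p(s)t),\qquad h_s(t)\equiv h(l_s+p(s)t),\qquad f_s(t)\equiv f(l_s+p(s)t)/p(s).
\]
Given $\mathcal D$, let $\Lambda^s$ be the variable of Lemma \ref{lem:score} for this stratum, with $m=n(s)$, the realized signs, and the function $f_s$. Set $\Lambda^s=0$ if the stratum is empty. Define $\Xi\equiv\sum_iz_i\varepsilon_i+\sum_s\Lambda^s$. Its terms are uncorrelated, so
\[
E[\Xi^2]=nE[\varepsilon^2]+\sum_sE[(\Lambda^s)^2].
\]
Next, $\varepsilon_i$ has mean zero given $\mathcal D$, $U^{(n)}$, and the data of the other units. Hence, by \eqref{eq:mom},
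\[
E\Big[L\sum_iz_i\varepsilon_i\Big]=\sum_iE\big[c_iz_iG_i\varepsilon_i+(c_i-z_i)H_i\varepsilon_i\big]=nE[\varepsilon^2].
\]
Index the units of stratum $s$ by their rank within it. The other strata are conditionally independent of $\Lambda^s$, so \eqref{eq:cov} gives
\[
E[L\Lambda^s|\mathcal D]=\sum_{i=1}^{n(s)}\Big[c_iz_i\int g_s\,(f_sq_i)'+(c_i-z_i)\int h_s\,(f_sq_i)'\Big].
\]
By \eqref{eq:mom} and $\sum_iq_i=n(s)$, we obtain $E[L\Lambda^s|\mathcal G]=n(s)\int g_sf_s'$. Therefore $E[L\Lambda^s]=n\int_{l_s}^{r_s}gf'$.

Now bound each indicator in \eqref{eq:info} by one and apply \eqref{eq:sumw}. The count $n(s)$ is binomial, so its $j$th factorial moment is at most $(np(s))^j$. Changing variables back to $u$,
\[
E[(\Lambda^s)^2]\le\int_{l_s}^{r_s}\Big[nf'^2+4n^3f^2+4n^2\Big(\frac1{u-l_s}+\frac1{r_s-u}\Big)f^2\Big]du .
\]
The first claim follows from $E[L^2]\ge2E[L\Xi]-E[\Xi^2]$. For the second, keep the indicators in \eqref{eq:info}.
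\end{proof}

\begin{lemma}[Uniform normal approximation]\label{lem:clt}
Let $H$ and $G$ be any functions of $W$ with $|H|,|G|\le B$ and $E[H]=0$. Under ALT, let $\psi\equiv n^{-1/2}\sum_i(H_i+z_iG_i)$ and $\sigma^2\equiv E[\psi^2]$. Then, for each $t$, $E[e^{\mathrm it\psi}]-e^{-t^2\sigma^2/2}\to0$ uniformly over all such $H$, $G$, and $P$.
\end{lemma}

\begin{proof}
All error terms below depend only on $B$ and $t$. By the coin $\zeta$, \eqref{eq:noharm}, and Lemma \ref{lem:alt},
\[
\sigma^2=E[H^2]+\tau+o(1),\qquad\text{where }\tau\equiv E[\Var(G|U)]+Q_n(g).
\]
Divide $[0,1]$ into $K\equiv\lfloor n^{2/3}\rfloor$ equal windows $\mathcal W_k$, and put $m\equiv n/K$. Let $N_k$ be the number of units in $\mathcal W_k$, and let $\mathcal N$ be generated by these counts and $\zeta$. By Chernoff's bound, the event $\mathcal E\equiv\{\max_k|N_k/m-1|\le n^{-1/8}\}$ has probability $1-o(1)$. Write $T\equiv\sum_iz_iG_i=\sum_ks_kT^k$, where $T^k$ is the alternating sum of $G$ within $\mathcal W_k$ and $s_k$ is an $\mathcal N$-measurable sign. Given $\mathcal N$, the windows are independent.

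\underline{Step 1: The conditional mean of $T$ is negligible.} Let $g_k$ be the restriction of $g$ to $\mathcal W_k$, rescaled to $[0,1]$. On $\mathcal E$, Lemma \ref{lem:alt} gives
\[
\Var(T^k|\mathcal N)=N_kE[\Var(G|U)\,|\,U\in\mathcal W_k]+N_kQ_{N_k}(g_k)+O(1).
\]
By \eqref{eq:Q}, $|Q_{N_k}(g_k)-Q_m(g_k)|\le B^2|\log(N_k/m)|$. By \eqref{eq:Qk} and a change of scale,
\[
K^{-1}\sum_kQ_m(g_k)=\sum_kQ_n(g1_{\mathcal W_k})=Q_n(g)+O(K/n),
\]
because $\int_{\mathcal W_k}\int_{\mathbb R\setminus\mathcal W_k}k_n(u-v)\,dv\,du\le1/(2n)$. Hence $\Var(T|\mathcal N)/n=\tau+o(1)$ on $\mathcal E$. We also know that $E[T^2]/n=\tau+o(1)$. It follows that $E[E[T|\mathcal N]^2]=o(n)$.

\underline{Step 2: The conditional covariances are negligible.} Take a window with $N\ge2$ units, rescaled to $[0,1]$. Let $\tilde H$ be $H$ minus its mean in the window, and let $\tilde h(u)\equiv E[\tilde H|U=u]$. By \eqref{eq:sign}, the conditional covariance between $T^k$ and the sum of $H$ over the window is
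\[
NE[\tilde HG(1-2U)^{N-1}]-2N(N-1)\int g_k(u)(1-2u)^{N-2}\Big(\int_0^u\tilde h\Big)du .
\]
The first term is $O(1)$. Since $\int\tilde h=0$, we have $|\int_0^u\tilde h|\le B(1-|1-2u|)$. Also, $N(N-1)\int|1-2u|^{N-2}(1-|1-2u|)du=1$. So the second term is $O(1)$ as well, and the covariances sum to $O(K)=o(n)$.

\underline{Step 3: Conclusion.} Let $\bar h(u)$ be the mean of $H$ in the window that contains $u$, and let $\nu\equiv\|\bar h\|^2$. By Step 1,
\[
\psi=n^{-1/2}\sum_i\bar h(U_i)+n^{-1/2}\sum_k\xi_k+o_p(1),
\]
where $\xi_k$ is the sum of $H_i+z_iG_i$ over $\mathcal W_k$, centered at its conditional mean. Given $\mathcal N$, the $\xi_k$ are independent. On $\mathcal E$ they are bounded by $O(m)=o(\sqrt n)$, and by Steps 1 and 2 their variances sum to $n(\sigma^2-\nu+o(1))$. The conditional characteristic function of the second term is therefore $e^{-t^2(\sigma^2-\nu)/2}+o(1)$ on $\mathcal E$. The first term is $\mathcal N$-measurable. It is a normalized sum of bounded i.i.d.\ variables with mean zero, so its characteristic function is $e^{-t^2\nu/2}+o(1)$. The result follows.
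\end{proof}

\begin{lemma}[Autocovariances]\label{lem:acf}
Let $P_n\in\mathcal P$, $\beta_0=\beta(P_n)$, and $x=x_n(\omega)\equiv(1-\mathrm i\omega/n)^{-1}$. Under ALT, $\hat\gamma_0=E[H^2]+E[G^2]+o_p(1)$. For each fixed $l\ge1$,
\[
\hat\gamma_l=\int\Rea(x^l)\,d\mu_h+\int\Rea((-x)^l)\,d\mu_g+o_p(1).
\]
\end{lemma}

\begin{proof}
Since $|\beta|\le2M$, all variables are uniformly bounded. The sample mean of $e_i(A_i)=(G_i+z_iH_i)/2$ is $O_p(n^{-1/2})$ by \eqref{eq:noharm}. We may therefore replace $y_i$ by $H_{(i)}+z_{(i)}G_{(i)}$. The claim for $l=0$ follows from the law of large numbers and \eqref{eq:noharm} with $F=HG$.

Let $l\ge1$. Given $U^{(n)}$ and $\zeta$, the products $y_iy_{i+l}$ are bounded and $l$-dependent, so we may replace them by their conditional means. With $h_i\equiv h(U_{(i)})$ and $g_i\equiv g(U_{(i)})$, these means are
\[
\big[h_ih_{i+l}+(-1)^lg_ig_{i+l}\big]+z_{(i)}\chi_i,\qquad\chi_i\equiv g_ih_{i+l}+(-1)^lh_ig_{i+l}.
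\]
Moving one $U_j$ changes the sum of the bracketed terms by $O(l)$. By the Efron--Stein inequality, their average has variance $O(1/n)$. For bounded $\varphi$,
\[
\frac1n\sum_iE[\varphi(U_{(i)})\varphi(U_{(i+l)})]=\iint_{u<v}d_{l,n}(v-u)\varphi(u)\varphi(v)\,du\,dv,
\]
where $d_{l,n}$ is the Beta$(l,n-l)$ density. By Scheff\'e's lemma, its $L^1$ distance from the Gamma density with shape $l$ and rate $n$ tends to zero. The latter has Fourier transform $x^l$, so the display equals $\int\Rea(x^l)d\mu_\varphi+o(1)$.

It remains to show that $\sum_{i,j}(-1)^{i+j}E[\chi_i\chi_j]=o(n^2)$. For $j>i+l$, the five spacings determined by $U_{(i)},U_{(i+l)},U_{(j)},U_{(j+l)}$ are Dirichlet$(i,l,a,l,a')$, where $a=j-i-l$ and $a'=n+1-j-l$. Replacing $j$ by $j+1$ changes $(a,a')$ to $(a+1,a'-1)$. For $a'>2$, the likelihood ratio has second moment $(a+1)(a'-1)/(a(a'-2))$. Hence $E[\chi_i\chi_j]-E[\chi_i\chi_{j+1}]\to0$ uniformly over $a,a'\ge\sqrt n$. Pair consecutive values of $j$, and argue symmetrically for $j<i$. Only $O(n^{3/2})$ terms are left over, which proves the claim.
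\end{proof}

\subsection{Proofs of results in Section \ref{sec:alt}}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Under ALT, $\sqrt n\psi_n=\sum_iH_i+\sum_iz_iG_i$. The two sums are uncorrelated because of the coin $\zeta$. By \eqref{eq:noharm}, $\sigma^2_\alt=V^*+\mathcal I_n(g)/n$, and \eqref{eq:exact} gives the formula and the two inequalities.

The map $\varphi\mapsto(\mathcal I_n(\varphi)/n)^{1/2}$ is a seminorm bounded by $\|\varphi\|$. For bounded $\varphi$ it tends to zero, by Lemma \ref{lem:alt} and dominated convergence in \eqref{eq:Q}. Bounded functions are dense in $L^2[0,1]$, so $\mathcal I_n(g)/n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mp}]
The first bound is Lemma \ref{lem:alt}. Under MP, two units at $u<v$ are partners if no unit lies between them and an even number of units lie below $u$. This event has probability $\frac12[(1-|u-v|)^{n-2}+(1-u-v)^{n-2}]$. Hence
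\[
\sigma^2_{\rm mp}=V^*+\|g\|^2-\frac{n-1}2\iint\big[(1-|u-v|)^{n-2}+(1-u-v)^{n-2}\big]g(u)g(v)\,du\,dv .
\]
The second term in brackets contributes at most $b^2/n$. As in Lemma \ref{lem:alt}, the density $\frac{n-1}2(1-|t|)_+^{n-2}$ is within $4/(n-2)\le8/n$ of $k_{n/2}$ in $L^1$. Now apply \eqref{eq:Qk}.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:opt}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\mathbb R$, define $f_*\equiv-(k_n*g)'/(4n^2)$. Since $k_n''=4n^2(k_n-\delta_0)$ in the sense of distributions, $f_*'=g-k_n*g$. Since $k_n'$ has $L^1$ norm $2n$, we have $|f_*|\le b/(2n)$, and also $|f_*'|\le2b$. The Fourier transform of $f_*'$ is $\hat g(\omega)\,\omega^2/(\omega^2+4n^2)$, so
\[
\int gf_*'=Q_n(g)=\int_{\mathbb R}\big(f_*'^2+4n^2f_*^2\big).
\]
Let $\theta(u)$ be the smaller of $1$ and $n$ times the distance from $u$ to the nearest stratum endpoint. We apply Lemma \ref{lem:master} with $f\equiv\theta f_*$. We have $f=f_*$ outside a subset of $[0,1]$ of measure at most $2J/n$. On that subset, both $|f'|$ and $|f'-f_*'|$ are at most $5b/2$. Therefore
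\[
2\int gf'\ge2Q_n(g)-\frac{10Jb^2}{n},\qquad\int f'^2+4n^2\int f^2\le Q_n(g)+\frac{25Jb^2}{2n}.
\]
The last term of $\mathcal B(f)$ is at most, in absolute value,
\[
\frac{2b^2}{n}\sum_s\int_0^{p(s)}\frac{\min\{1,nt\}^2}{t}dt\le\frac{b^2}n\sum_s\big[1+2\log(1+np(s))\big]\le\frac{Jb^2}{n}\Big[1+2\log\Big(1+\frac nJ\Big)\Big],
\]
where the final step uses concavity. Adding these bounds gives the first claim. Then \eqref{eq:main} follows from Theorem \ref{thm:mp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repeat}]
Let $Q^\circ\equiv b^2\pi^2/(2(\pi^2+1))$. Convolution with $k_n$ multiplies the periodic extension of $g$ by $1/(\pi^2+1)$. Using the extension by zero instead changes \eqref{eq:Qk} by at most $b^2/(2n)$. By Theorem \ref{thm:mp}, $\sigma^2_\alt=V^*+Q^\circ+O(b^2/n)$.

Take $f(u)=a\sin(2\pi nu)$ with $a\equiv b\pi/(2n(\pi^2+1))$. The first three terms of $\mathcal B(f)$ sum to $Q^\circ$, and the fourth is $O(b^2\log n/n)$.

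By \eqref{eq:beta}, $(i-1)q_i(t)/t$ is $n$ times the density of a Beta variable $B_i$. This density is unimodal and at most $n-1$, so its total variation on $\mathbb R$ is at most $2(n-1)$. Integration by parts gives $|E[\cos(4\pi nB_i)]|\le1/(2\pi)$. Also, $2i/t+2(n-i+2)/(1-t)\ge2n$. Hence
\[
w_i(f)\ge2n^2a^2E[\sin^2(2\pi nB_i)]\ge\frac{b^2\pi^2}{4(\pi^2+1)^2}\Big(1-\frac1{2\pi}\Big)\ge\frac{b^2}{60}.
\]
The result follows from the second claim of Lemma \ref{lem:master}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Under $P^\phi$, the signs have mean zero given the index values and are conditionally independent of the outcomes. Hence
\[
\sigma_n^2(P^\phi)=V^*+n^{-1}E\Big[\Big(\sum_iz_ig(U_i)\Big)^2\Big].
\]
For integers $j_1<\dots<j_n$, draw one index value uniformly from each interval $[j_i,j_i+1)$, independently, and present the values to the mechanism in random order. Let $\Gamma(j_1,\dots,j_n)$ be the resulting matrix with entries $E[z_{(i)}z_{(i')}]$.

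Fix $\delta>0$. Ramsey's theorem states that every finite coloring of the $n$-element subsets of $\mathbb N$ is constant on the $n$-element subsets of some infinite set \citep{Ramsey}. Color each subset by the cell of a fine grid that contains its matrix. We obtain integers $j_1<j_2<\cdots$ such that, for any $n$ of them, $\Gamma$ is entrywise within $\delta$ of $\Gamma^0\equiv\Gamma(j_1,\dots,j_n)$.

For $K\ge1$, define $\phi_K(u)\equiv j_k+Ku-(k-1)$ on the cell $[(k-1)/K,k/K)$, for $k=1,\dots,K$. This function is strictly increasing. Let $g_K$ be the cellwise average of $g$. Under any joint law of the signs and $U^{(n)}$, replacing $g$ by $g_K$ changes $E[(\sum_iz_ig(U_i))^2]$ by at most $2n^2b\|g-g_K\|$, which tends to zero as $K\to\infty$.

With probability at least $1-n^2/K$, the $U_i$ occupy distinct cells. Given such a set of cells, the values $g_K(U_{(i)})$ are constants. Under $P^{\phi_K}$, the sorted signs then have a second moment matrix within $\delta$ of $\Gamma^0$. Letting $K\to\infty$, we conclude that
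\[
\sup_\phi\sigma_n^2(P^\phi)\ge V^*+\frac1n\sum_{i,i'}\Gamma^0_{ii'}E[g(U_{(i)})g(U_{(i')})]-nb^2\delta .
\]
The matrix $\Gamma^0$ is the second moment matrix of a random sign vector. Draw this vector independently of the data, multiply it by a fair sign, and use it to assign the sorted units. With $c_i=z_i$, this strategy satisfies Assumption \ref{ass:2}, and its $\sigma_n^2$ equals the sum of the first two terms on the right. Apply \eqref{eq:main} with $J=1$ and let $\delta\to0$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:inf}}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
On $\mathcal P$, the variables $H$ and $G$ are uniformly bounded and $\sigma^2_\alt\ge v_0$. The first claim in part (a) thus follows from Lemma \ref{lem:clt}. The denominator in \eqref{eq:iv} equals
\[
\frac1n\sum_i(D_i(1)-D_i(0))+\frac1n\sum_iz_i(D_i(1)+D_i(0)).
\]
By \eqref{eq:noharm}, this is $P_n(C)+O_p(n^{-1/2})$, which gives the second claim.

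For part (b), approximate $(H,G)$ in mean square by bounded $(H',G')$ with $E[H']=0$. By \eqref{eq:noharm}, this changes $\psi_n$ by at most $E[(H-H')^2]+E[(G-G')^2]$ in mean square, uniformly in $n$. By Lemma \ref{lem:clt} and the proof of Theorem \ref{thm:var}, the approximating sum converges to a centered normal law with variance $E[H'^2]+E[\Var(G'|U)]$. This variance tends to $V^*$ as the approximation improves. Hence $\psi_n\overset d\to N(0,V^*)$, and \eqref{eq:iv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:se}]
Put $w\equiv\omega/n$, so that $x=(1-\mathrm iw)^{-1}$ and $\Rea[2x/(1+x)]=4/(4+w^2)$. By Theorem \ref{thm:mp},
\[
\sigma^2_\alt=E[H^2]+E[G^2]-\int\Rea\Big[\frac{2x}{1+x}\Big]d\mu_g+o(1).
\]
By Lemma \ref{lem:acf}, for each fixed $\kappa$,
\begin{equation}\label{eq:bias}
\hat\sigma^2(\kappa)-\sigma^2_\alt=\int\Rea\kappa(x)\,d\mu_h+\int\Rea\Big[\kappa(-x)+\frac{2x}{1+x}\Big]d\mu_g+o_p(1).
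\end{equation}
For $\kappa^\circ$, the two integrands are
\[
\frac{w^2}{(1+w^2)^2}\qquad\text{and}\qquad\frac4{4+w^2}-\frac1{(1+w^2)^2}.
\]
Both are nonnegative and bounded, and both tend to zero as $w\to0$. Part (a) follows, using dominated convergence and Theorem \ref{thm:var} when $P$ is fixed.

For part (b), note that $x$ lies in the closed disc $\mathbb D_+$ with center $1/2$ and radius $1/2$. Let $\mathbb D_-\equiv-\mathbb D_+$. Define $F(\xi)=0$ on $\mathbb D_+$ and $F(\xi)=2\xi/(1-\xi)$ on $\mathbb D_-$. The discs meet only at zero, so $F$ is continuous on their union and holomorphic in its interior. The union is compact and has a connected complement. Mergelyan's theorem states that such a function is a uniform limit of polynomials \citep[Theorem 20.5]{Rudin}. Because $F(\bar\xi)=\overline{F(\xi)}$ and $F(0)=0$, we may take these polynomials to have real coefficients and no constant term.

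Choose one of them, $\kappa^{[j]}$, with error at most $1/j$. For this polynomial, the integrals in \eqref{eq:bias} sum to at most $(\|h\|^2+\|g\|^2)/j$ in absolute value. For each $j$, the remainder in \eqref{eq:bias} converges in probability uniformly over $\mathcal P$. Hence $\kappa^n\equiv\kappa^{[j_n]}$ has the required property if $j_n\to\infty$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Under $H_0$, the left-hand side of the rejection rule equals $\psi_n^2$, because $\sum_iz_i=0$. Apply Theorems \ref{thm:clt}(a) and \ref{thm:se}, together with $\sigma^2_\alt\ge v_0$.
\end{proof}

\end{document}
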